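\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathsf D}
\newcommand{\Ds}{\mathsf D^{*}}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\title{The Davenport Constant up to the Logarithm of the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$.
The Davenport constant $\D(G)$ is at least $\Ds(G)=1+\sum_i(n_i-1)$.
We prove that
\[
 \D(G)\le\Bigl(1+\frac65\log r\Bigr)(n_1+\cdots+n_r).
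\]
Hence $\D(G)/\Ds(G)=O(\log 2r)$, whereas the recent bounds of Wang and of Han
and Zhang give only $O(r)$. A weighted form of the estimate shows that
$\D(G)\sim n_r$ whenever $(n_1+\cdots+n_{r-1})\log r=o(n_r)$. As an
application, the mean of $\D(G)/\Ds(G)$ over the groups of order at most $X$ is
$1+O_\delta(X^{-2/3+\delta})$. We do not settle whether $\D(G)/\Ds(G)$ is
bounded.
\end{abstract}
\maketitle

\section{Introduction}

Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ be a nontrivial finite abelian
group, with $1<n_1\mid\cdots\mid n_r$, so that $\rank(G)=r$ and $\exp(G)=n_r$.
Its Davenport constant $\D(G)$ is the smallest length that forces a sequence
over $G$ to have a nonempty zero-sum subsequence. One always has
\[
 \D(G)\ge\Ds(G):=1+\sum_{i=1}^r(n_i-1),
\]
with equality for $p$-groups and for $r\le2$ \cite{EBK,Olson}. Equality can fail
in many ways. Liu \cite{Liu} studied the excess for groups of growing binary
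rank. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} showed that equality fails for
$C_n^r$ when $n$ is not a prime power and $r$ is large in terms of $n$. Wang
\cite{Wang} proved that
\begin{equation}\label{eq:wang-example}
 \D(C_m\oplus C_{3m}^3\oplus C_{6m})\ge17m-4,
\end{equation}
so even $n_1+\cdots+n_r$ is not an upper bound. Dimitrov asked whether
$\D(G)/\Ds(G)$ is bounded, and obtained the estimate $(500r\log r)^r$ for
$r\ge2$; see the account in \cite[Section~1]{HZ}.

The classical general bound is $\D(G)\le n_r(1+\log(|G|/n_r))$, due to van Emde
Boas and Kruyswijk \cite{EBK}. Using group algebras, Wang \cite{Wang} and Han and
Zhang \cite[Theorem~1.1]{HZ} recently proved, respectively,
\begin{equation}\label{eq:previous}
 \D(G)\le\frac{16}5\,r\exp(G)
 \qquad\text{and}\qquad
 \D(G)<4.86\,U(G),\quad U(G):=\exp(G)\frac{\log|G|}{\log\exp(G)}.
\end{equation}
Both bounds can exceed $\Ds(G)$ by a factor of order $r$. We reduce this loss to
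a factor of order $\log r$. All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
Every nontrivial finite abelian group $G$ satisfies
\begin{equation}\label{eq:main}
 \D(G)\le\Bigl(1+\frac65\log r\Bigr)(n_1+\cdots+n_r).
\end{equation}
In particular, $\Ds(G)\le\D(G)<\bigl(2+\frac{12}5\log r\bigr)\Ds(G)$.
\end{theorem}

Since $d/\log d\le n/\log n$ whenever $1<d\mid n$, we have
$n_1+\cdots+n_r\le U(G)$. Thus \eqref{eq:main} is stronger than the bound of Han
and Zhang for every group of rank at most $24$. In higher rank the gain is
unbounded. For $G=C_m^{r-1}\oplus C_{rm}$ with $m\ge r\ge2$, both bounds in
\eqref{eq:previous} have order $r^2m$, while \eqref{eq:main} has order
$rm\log r$ and $\Ds(G)$ has order $rm$. For groups of large rank that are close
to homocyclic, \eqref{eq:previous} already has the right order of magnitude and
remains the better estimate. We have not been able to remove the logarithm from
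\eqref{eq:main}, so Dimitrov's question stays open; see
Remark~\ref{rem:limit}.

The loss can be moved onto the small invariant factors.

\begin{theorem}\label{thm:weighted}
Every nontrivial finite abelian group $G$ satisfies
\begin{equation}\label{eq:rank-free}
 \D(G)\le\frac{11}5\sum_{j=1}^r(1+\log j)^2\,n_{r+1-j}.
\end{equation}
If $s:=n_1+\cdots+n_{r-1}\le n_r$, then also
\begin{equation}\label{eq:dominant}
 \D(G)\le\bigl(\sqrt{n_r}+\sqrt{2s\log r}\,\bigr)^2.
\end{equation}
\end{theorem}

Distinct invariant factors differ by a factor of at least $2$. So
\eqref{eq:rank-free} gives $\D(G)/\Ds(G)=O_k(1)$, in every rank, if no invariant
factor occurs more than $k$ times. By \eqref{eq:dominant}, $\D(G)\sim n_r$ as
soon as $s\log r=o(n_r)$, and the condition $s=o(n_r)$ is necessary for this. The
bound of Bhowmik and Schlage-Puchta \cite{BSP} gives the same conclusion when the
product $n_1\cdots n_{r-1}$ is $o(n_r)$.

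Let $A(X)$ count the isomorphism classes $[G]$ with $1<|G|\le X$. The next
theorem was proved in \cite[Theorem~1.3]{HZ} with $1/2$ in place of $2/3$.

\begin{theorem}\label{thm:mean}
For each $\delta>0$ and all $X\ge2$,
\[
 \frac1{A(X)}\sum_{\substack{[G]\\1<|G|\le X}}\frac{\D(G)}{\Ds(G)}
 =1+O_\delta\bigl(X^{-2/3+\delta}\bigr).
\]
\end{theorem}

The groups in \eqref{eq:wang-example} show that $2/3$ cannot be replaced by a
number larger than $4/5$.

Our method follows the growth of the set of subsums through its edge boundary, an
idea going back to Erd\H os and Heilbronn \cite{EH}. The closest results of this
kind concern unions of generating sets. Alon, Linial and Meshulam \cite{ALM}
treated $C_p^r$. Lev, Muzychuk and Pinchasi \cite{LMP} showed that the subsums of
more than $2\exp(G)\log\log_2|G|$ generating sets cover $G$. Lev
\cite{Lev1,Lev2} proved edge-isoperimetric inequalities in terms of $\exp(G)$,
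related to those of Bollob\'as and Leader \cite{BL} for grids. Our main tool is
an isoperimetric inequality that accounts for each invariant factor separately,
in the spirit of the diameter theorem of Klopsch and Lev \cite{KL}. We apply it
to all subsequences at once, by a discrete form of the Margulis--Russo formula
\cite{Russo}. No partition into generating sets is then needed.

Section~\ref{sec:boundary} relates zero sums to edge boundaries.
Section~\ref{sec:upper} contains the isoperimetric inequality and the proofs of
Theorems~\ref{thm:main} and~\ref{thm:weighted}. Theorem~\ref{thm:mean} is proved
in Section~\ref{sec:mean}.

\section{Edge boundaries and the Davenport constant}\label{sec:boundary}

In this section $H$ is a nontrivial finite abelian group. For a function on $H$,
the symbol $\E$ denotes its average. The density of $A\subseteq H$ is
$\alpha=|A|/|H|$. For $g\in H$, put
\[
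 \partial_A(g)=\frac{|(A+g)\setminus A|}{|H|}
 =\frac12\,\E\,|1_A(x+g)-1_A(x)|.
\]
Then $\partial_A=\partial_{H\setminus A}$ and
$\partial_A(g)\le\|\alpha\|:=\min\{\alpha,1-\alpha\}$.

\begin{proposition}\label{prop:criterion}
Let $I:(0,\infty)\to(0,\infty)$ be nondecreasing and concave. Let
$S=g_1\bdot\ldots\bdot g_N$ be a sequence over $H$ with no nonempty proper
zero-sum subsequence. Suppose that
\begin{equation}\label{eq:profile}
 \sum_{l=1}^N\partial_A(g_l)\ge I(\alpha)
 \quad\text{for every $A\subseteq H$ of density $\alpha\in(0,1/2]$.}
\end{equation}
Then $3\int_0^{1/3}da/I(a)\ge1$.
\end{proposition}

\begin{proof}
We may assume that the integral is finite. Define
\[
 \Theta(y)=\int_0^y\frac{da}{I(\frac23\|a\|)}\qquad(0\le y\le1).
\]
Then $\Theta(1)=3\int_0^{1/3}da/I(a)$ and $\Theta(1-y)=\Theta(1)-\Theta(y)$. We
claim that
\begin{equation}\label{eq:increment}
 |\Theta(\alpha+z)-\Theta(\alpha)|\ge\frac{|z|}{I(\|\alpha\|)}
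 \qquad(0<\alpha<1,\ |z|\le\|\alpha\|).
\end{equation}
By symmetry we may take $\alpha\le1/2$. The integrand is at least $1/I(2a/3)$,
which is convex and nonincreasing in $a$. The interval of integration has
midpoint at most $3\alpha/2$, so \eqref{eq:increment} follows from Jensen's
inequality.

Put $\varepsilon=\Theta(1/|H|)$. Taking $A=\{0\}$ in \eqref{eq:profile} gives
$N/|H|\ge I(1/|H|)$. Hence \eqref{eq:increment}, with $\alpha=-z=1/|H|$, yields
\begin{equation}\label{eq:epsilon}
 N\varepsilon\ge1.
\end{equation}
This settles the case $N=1$, so let $N\ge2$.

For $T\subseteq\{1,\ldots,N\}$, let $A_T=\{\sum_{l\in J}g_l:J\subseteq T\}$, and
let $\alpha_T$ be its density. If $l\notin T$, then
$\alpha_{T\cup\{l\}}=\alpha_T+\partial_{A_T}(g_l)$. If $l\in T$ and
$B=A_{T\setminus\{l\}}$, then $A_T=B\cup(B+g_l)$, and so
\[
 (A_T+g_l)\setminus A_T\subseteq(B+2g_l)\setminus(B+g_l).
\]
The last set has $|A_T|-|B|$ elements. Therefore
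$\alpha_{T\setminus\{l\}}\le\alpha_T-\partial_{A_T}(g_l)$.

Suppose that $|T|\le N-2$. The hypothesis on $S$ gives $-g_l\notin A_T$ for
$l\notin T$, so $0<\alpha_T<1$. Use \eqref{eq:increment}, and apply
\eqref{eq:profile} to $A_T$ or its complement. This gives
\[
 \sum_{l=1}^N\bigl(\Theta(\alpha_{T\cup\{l\}})
 -\Theta(\alpha_{T\setminus\{l\}})\bigr)
 \ge\frac{1}{I(\|\alpha_T\|)}\sum_{l=1}^N\partial_{A_T}(g_l)\ge1.
\]
Let $u_k$ be the average of $\Theta(\alpha_T)$ over the sets $T$ of size $k$.
Averaging the last inequality, we get
\[
 (N-k)(u_{k+1}-u_k)+k(u_k-u_{k-1})\ge1\qquad(0\le k\le N-2),
\]
where the second term is absent for $k=0$. The sum of these inequalities is
\[
 (N-1)u_{N-2}+2u_{N-1}-(N+1)u_0\ge N-1.
\]
Here $u_0=\varepsilon$, $u_{N-1}\le\Theta(1)$ and
$u_{N-2}\le\Theta(1-1/|H|)=\Theta(1)-\varepsilon$. By \eqref{eq:epsilon},
\[
 (N+1)\Theta(1)\ge N-1+2N\varepsilon\ge N+1.\qedhere
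\]
\end{proof}

To verify \eqref{eq:profile}, we average $1_A$ along a chain of subgroups. Put
\[
 \phi(x)=\begin{cases}\e x,&0\le x\le1,\\ \e^x,&x\ge1,\end{cases}
 \qquad \psi=\phi^{-1},\qquad \nu(n)=\phi(\log n).
\]
The function $\phi$ is increasing and convex, $\phi(x)\le\e^x$, and $\psi$ is
increasing and concave. Also $\nu(1)=0$, $\nu(2)=\e\log2$, and $\nu(n)=n$ for
$n\ge3$. The next lemma is a variant of the estimates in \cite{Lev1,Lev2}.

\begin{lemma}\label{lem:chain}
Let $0=K_0<K_1<\cdots<K_k=H$, where $K_i=K_{i-1}+\langle h_i\rangle$, and put
$m_i=[K_i:K_{i-1}]\ge2$. Let $A\subseteq H$ have density $\alpha>0$, and write
$\partial_i=\partial_A(h_i)$. Then
\begin{equation}\label{eq:entropy}
 \sum_{i=1}^k\psi\Bigl(\frac{\nu(m_i)\partial_i}{\alpha}\Bigr)\ge\log\frac1\alpha.
\end{equation}
If $1/\e<\alpha\le1/2$, then also
\begin{equation}\label{eq:middle}
 \sum_{i=1}^km_i\partial_i\ge1.
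\end{equation}
\end{lemma}

\begin{proof}
Let $f_i(x)=|A\cap(x+K_i)|/|K_i|$, so that $f_0=1_A$ and $f_k=\alpha$. Let
$\omega_i(x)$ be the difference between the largest and smallest values of
$f_{i-1}$ on $x+K_i$. These values are $a_l=f_{i-1}(x+lh_i)$, with
$l\in\mathbb Z/m_i\mathbb Z$. Their mean is $f_i(x)$, and
$\sum_l|a_{l+1}-a_l|\ge2\omega_i(x)$. Since $f_{i-1}$ is an average of translates
of $1_A$, it follows that
\begin{equation}\label{eq:oscillation}
 \E\,\omega_i\le\frac{m_i}2\,\E\,|f_{i-1}(x+h_i)-f_{i-1}(x)|\le m_i\partial_i.
\end{equation}

We first prove \eqref{eq:entropy}. Fix $i$ and $x$ with $a=f_i(x)>0$, and write
$m=m_i$. Let
\[
 \ell_i(x)=\frac1m\sum_l\frac{a_l}a\log\frac{a_l}a\ge0
\]
be the relative entropy of the probability vector $(a_l/(ma))_l$ with respect to
the uniform one. Set $\ell_i(x)=0$ when $f_i(x)=0$. For $u\ge0$, let
$p(u)=\#\{l:a_l>u\}$. Our probability vector is the mixture of the uniform
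distributions on the sets $\{l:a_l>u\}$, with weights $p(u)\,du/(ma)$. Relative
entropy is convex, and $\phi$ is increasing and convex. Hence
\[
 \phi(\ell_i(x))\le\int_{p(u)>0}\frac{p(u)}{ma}\,
 \phi\Bigl(\log\frac m{p(u)}\Bigr)\,du.
\]
The integrand vanishes when $p(u)=m$, and the remaining $u$ form an interval of
length $\omega_i(x)$. For integers $1\le p<m$ we have
$p\,\phi(\log(m/p))\le\nu(m)$. Indeed, this is an equality for $m=2$, and it
follows from $\phi(x)\le\e^x$ for $m\ge3$. Thus
$f_i\,\phi(\ell_i)\le\nu(m_i)\omega_i/m_i$.

Put $\Lambda_i=\E(f_i\ell_i)/\alpha$. As $\E f_i=\alpha$, Jensen's inequality and
\eqref{eq:oscillation} give $\phi(\Lambda_i)\le\nu(m_i)\partial_i/\alpha$. On the
other hand,
\[
 \alpha\Lambda_i=\E(f_{i-1}\log f_{i-1})-\E(f_i\log f_i),
\]
so $\sum_i\Lambda_i=\log(1/\alpha)$. This proves \eqref{eq:entropy}.

Now let $1/\e<\alpha\le1/2$. By continuity there is $q\in(1,2]$ with
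$q^{-1/(q-1)}=\alpha$. Then $y-y^q$ attains its maximum on $[0,1]$ at $y=\alpha$.
Let $W$ be a random variable with values in $[0,1]$, let $y\ge0$ and
$0\le\omega\le1$, and put $Y=y+\omega W$. The quantity $\E Y^q-(\E Y)^q$ is
nonincreasing in $y$, because $z\mapsto z^{q-1}$ is concave. Hence
\[
 \E Y^q-(\E Y)^q\le\omega^q\bigl(\E W^q-(\E W)^q\bigr)
 \le\omega\bigl(\E W-(\E W)^q\bigr)\le\omega(\alpha-\alpha^q).
\]
Apply this to $f_{i-1}$ on each coset of $K_i$. By \eqref{eq:oscillation},
\[
 \E f_{i-1}^q-\E f_i^q\le(\alpha-\alpha^q)m_i\partial_i.
\]
The left-hand sides sum to $\alpha-\alpha^q$, which proves \eqref{eq:middle}.
\end{proof}

\section{Upper bounds in terms of the invariant factors}\label{sec:upper}

For a finite abelian group $K$, let $d_j(K)$ be its $j$th largest invariant
factor, with $d_j(K)=1$ for $j>\rank(K)$. Thus $d_j(G)=n_{r+1-j}$. Put
$\kappa=2-\e\log2=0.1158\ldots$, and define
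\[
 \mu(1)=0,\qquad \mu(n)=\nu(n)+\kappa\quad(n\ge2).
\]
Then $\mu(2)=2$, and $\mu(n)\le\min\{n+\kappa,\,1.039n\}$ for all $n$. Moreover,
\begin{equation}\label{eq:mu-nu}
 \mu(n)-\mu(n')\ge\nu(n)-\nu(n')\ge0\qquad(n'\le n).
\end{equation}

\begin{lemma}\label{lem:interlace}
Let $K'<K$ be finite abelian groups with $K/K'$ cyclic of order $m\ge2$. Then
$d_j(K')\mid d_j(K)$ for all $j$. Every convex function $\Psi$ on $[0,\infty)$
with $\Psi(0)=0$ satisfies
\begin{equation}\label{eq:convex}
 \sum_j\bigl(\Psi(\log d_j(K))-\Psi(\log d_j(K'))\bigr)\ge\Psi(\log m).
\end{equation}
Furthermore,
\begin{equation}\label{eq:mu-step}
 \sum_j\bigl(\mu(d_j(K))-\mu(d_j(K'))\bigr)\ge m.
\end{equation}
\end{lemma}

\begin{proof}
For a positive integer $d$, we have $\rank(dK)<j$ if and only if $d_j(K)\mid d$.
Since $dK/dK'$ is cyclic, $\rank(dK')\le\rank(dK)\le\rank(dK')+1$. This gives the
familiar interlacing
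\[
 d_{j+1}(K)\mid d_j(K')\mid d_j(K).
\]
The intervals $[\log d_j(K'),\log d_j(K)]\subseteq[0,\infty)$ therefore have
disjoint interiors, and their total length is $\log m$. Slide them to the left
until they tile $[0,\log m]$. By convexity, no increment of $\Psi$ increases in
the process. This proves \eqref{eq:convex}.

For $m\ge3$, inequality \eqref{eq:mu-step} follows from \eqref{eq:mu-nu} and
\eqref{eq:convex} with $\Psi=\phi$. For $m=2$, exactly one of the $d_j$ doubles,
and $\mu(2d)-\mu(d)\ge2$ for every $d\ge1$.
\end{proof}

Fix weights $0<c_1\le\cdots\le c_r$. For groups $K$ of rank at most $r$ and for
$x\ge0$, put
\[
 w(K)=\sum_{j=1}^rc_j\,\mu(d_j(K)),\qquad
 F(x)=\min\Bigl\{\sum_{j=1}^rc_j\phi(x_j):x_j\ge0,\ \sum_{j=1}^rx_j=x\Bigr\}.
\]
The function $F$ is increasing. Define
\begin{equation}\label{eq:I}
 I(a)=\begin{cases}aF(\log(1/a)),&0<a\le1/\e,\\ c_1,&a>1/\e.\end{cases}
\end{equation}

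\begin{lemma}\label{lem:integral}
The function $I$ in \eqref{eq:I} is positive, nondecreasing and concave, and
\[
 3\int_0^{1/3}\frac{da}{I(a)}\le
 \frac1{c_1}+\frac3{\e}\sum_{j=2}^r\frac1{c_j}\log\frac j{j-1}.
\]
\end{lemma}

\begin{proof}
By convexity, a feasible point $(x_j)$ is a minimizer if there is $\lambda$ such
that $c_j\phi'(x_j)\ge\lambda$ for all $j$, with equality when $x_j>0$. Put
$c_{r+1}=\infty$. As $x$ runs from $0$ to $\infty$, minimizers are therefore
given by the following stages, in the order
$\mathrm A_1,\mathrm B_1,\ldots,\mathrm A_r,\mathrm B_r$. Coordinates not
mentioned are zero.
\begin{itemize}
\item[$\mathrm A_j$:] Here $\lambda=\e c_j$, $x_i=\log(\lambda/c_i)$ for $i<j$,
and $x_j=v$ runs from $0$ to $1$. We have $F=\lambda(j-1+v)$ and $dx=dv$.
\item[$\mathrm B_j$:] Here $\lambda$ runs from $\e c_j$ to $\e c_{j+1}$, and
$x_i=\log(\lambda/c_i)$ for $i\le j$. We have $F=j\lambda$ and
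$dx=j\,d\lambda/\lambda$.
\end{itemize}
In every stage $F'=\lambda$. Stage $\mathrm A_1$ covers $0\le x\le1$ and ends at
$F(1)=\e c_1$, so $I$ is continuous. For $a=\e^{-x}<1/\e$ we have
$I'(a)=F(x)-F'(x)$. This equals $\lambda(j-2+v)$ in stage $\mathrm A_j$, $j\ge2$,
and $\lambda(j-1)$ in stage $\mathrm B_j$. It is nonnegative and nondecreasing in
$x$. Hence $I$ is nondecreasing and concave. Integrating stage by stage, we find
\[
 \int_0^{1/\e}\frac{da}{I(a)}=\int_1^\infty\frac{dx}{F(x)}
 =\int_{\e c_1}^\infty\frac{d\lambda}{\lambda^2}
 +\sum_{j=2}^r\frac1{\e c_j}\log\frac j{j-1}.
\]
The first term on the right is $1/(\e c_1)$. Since $I\le c_1$, the interval
$[1/3,1/\e]$ contributes at least $(1/\e-1/3)/c_1$ to the left-hand side.
Subtracting this contribution proves the lemma.
\end{proof}

The following is our isoperimetric inequality.

\begin{lemma}\label{lem:iso}
Let $S=g_1\bdot\ldots\bdot g_N$ be a sequence over a nontrivial finite abelian
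group $H$ of rank at most $r$. Suppose that, for every proper subgroup $K$ of
$H$, at least $w(H)-w(K)$ terms of $S$ lie outside $K$. Then \eqref{eq:profile}
holds for the function $I$ in \eqref{eq:I}.
\end{lemma}

\begin{proof}
Let $A\subseteq H$ have density $\alpha\in(0,1/2]$. Starting from $K_0=0$, choose
$h_i\in H\setminus K_{i-1}$ with $\partial_i=\partial_A(h_i)$ as small as
possible, and put $K_i=K_{i-1}+\langle h_i\rangle$. Stop when $K_k=H$. With
$\partial_0=0$, the sequence $(\partial_i)$ is nondecreasing, and every $g\in H$
satisfies
\[
 \partial_A(g)\ge\sum_{i:\,g\notin K_{i-1}}(\partial_i-\partial_{i-1}).
\]
The hypothesis and summation by parts give
\begin{equation}\label{eq:greedy}
 \sum_{l=1}^N\partial_A(g_l)
 \ge\sum_{i=1}^k(\partial_i-\partial_{i-1})\bigl(w(H)-w(K_{i-1})\bigr)
 =\sum_{i=1}^k\partial_i\bigl(w(K_i)-w(K_{i-1})\bigr).
\end{equation}
Let $m_i=[K_i:K_{i-1}]$. If $\alpha>1/\e$, then \eqref{eq:mu-step} and
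\eqref{eq:middle} show that the right-hand side is at least
$c_1\sum_im_i\partial_i\ge c_1=I(\alpha)$.

Suppose that $\alpha\le1/\e$. Put
\[
 t_i=\frac{\partial_i}\alpha\in[0,1],\qquad \nu_{i,j}=\nu(d_j(K_i)),\qquad
 y_{i,j}=\sum_{l=1}^it_l(\nu_{l,j}-\nu_{l-1,j}).
\]
Since the $t_i$ are nondecreasing, $y_{i-1,j}\le t_i\nu_{i-1,j}$. The concavity
of $\psi$ therefore gives
\[
 \psi(y_{i,j})-\psi(y_{i-1,j})\ge\psi(t_i\nu_{i,j})-\psi(t_i\nu_{i-1,j}).
\]
The function $\Psi(x)=\psi(t_i\phi(x))$ is convex, as its derivative is $t_i$ for
$x\le1$ and $\min\{t_i\e^{x-1},1\}$ for $x\ge1$. Summing over $j$ and applying
\eqref{eq:convex}, we obtain
\[
 \sum_{j=1}^r\bigl(\psi(y_{i,j})-\psi(y_{i-1,j})\bigr)\ge\psi(t_i\nu(m_i)).
\]
Now sum over $i$. By \eqref{eq:entropy}, the numbers $x_j=\psi(y_{k,j})$ have sum
at least $\log(1/\alpha)$. By \eqref{eq:mu-nu}, the right-hand side of
\eqref{eq:greedy} is at least
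\[
 \alpha\sum_{j=1}^rc_jy_{k,j}=\alpha\sum_{j=1}^rc_j\phi(x_j)
 \ge\alpha F(\log(1/\alpha))=I(\alpha).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:general}
Let $G$ have rank $r\ge1$, and let $0<c_1\le\cdots\le c_r$ satisfy
\begin{equation}\label{eq:condition}
 \frac1{c_1}+\frac3{\e}\sum_{j=2}^r\frac1{c_j}\log\frac j{j-1}\le1.
\end{equation}
Then $\D(G)\le w(G)=\sum_{j=1}^rc_j\,\mu(n_{r+1-j})$.
\end{proposition}

\begin{proof}
Suppose that $\D(G)>w(G)$. After multiplying all weights by $\D(G)/w(G)$, we have
$w(G)=\D(G)$, and \eqref{eq:condition} is strict. Take a sequence of length
$\D(G)-1$ with no nonempty zero-sum subsequence, and append the negative of its
sum. The resulting sequence $S$ has $w(G)$ terms, none of them zero, and has no
nonempty proper zero-sum subsequence.

Let $H$ be minimal among the nontrivial subgroups of $G$ that contain at least
$w(H)$ terms of $S$. The group $G$ itself qualifies, so $H$ exists. Every proper
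subgroup $K$ of $H$, including $K=0$, contains at most $w(K)$ terms. Hence
Lemma~\ref{lem:iso} applies to the subsequence formed by the terms in $H$.
Proposition~\ref{prop:criterion} then gives $3\int_0^{1/3}da/I(a)\ge1$. This
contradicts Lemma~\ref{lem:integral}, because \eqref{eq:condition} is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\le2$ we have $\D(G)=\Ds(G)\le\sum_in_i$. For $r\ge3$, take all weights
equal to $1+(3/\e)\log r$. Then \eqref{eq:condition} holds with equality. Since
$\mu(n)\le1.039n$, Proposition~\ref{prop:general} gives
\[
 \frac{\D(G)}{\sum_in_i}\le1.039+1.147\log r\le1+\frac65\log r.
\]
The second assertion follows from $\sum_in_i\le2\sum_i(n_i-1)<2\Ds(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take $c_j=(1+3/\e)(1+\log j)^2$. Condition \eqref{eq:condition} holds because
\[
 \sum_{j\ge2}\frac{\log j-\log(j-1)}{(1+\log j)^2}
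 \le\int_0^\infty\frac{du}{(1+u)^2}=1.
\]
As $1.039(1+3/\e)<11/5$, this proves \eqref{eq:rank-free}.

For $r\le2$, inequality \eqref{eq:dominant} follows from $\D(G)\le n_r+s$. Let
$r\ge3$ and put $\varepsilon=\sqrt{2s\log r/n_r}$. Then
$\varepsilon\le\sqrt{2\log r}\le\frac32\log r$, so the weights
\[
 c_1=1+\varepsilon,\qquad
 c_2=\cdots=c_r=M:=\frac{3(1+\varepsilon)\log r}{2\varepsilon}
\]
satisfy $c_1\le M$. The left-hand side of \eqref{eq:condition} is
$(1+2\varepsilon/\e)/(1+\varepsilon)<1$. Therefore
\[
 \D(G)\le c_1(n_r+\kappa)+1.039Ms\le c_1n_r+\frac43Ms=(1+\varepsilon)^2n_r,
\]
which is \eqref{eq:dominant}.
\end{proof}

\begin{remark}\label{rem:limit}
Proposition~\ref{prop:criterion} alone cannot remove the logarithm. Let $S$
consist of $c$ copies of each element of a basis of $C_2^r$. Coordinate subgroups
show that any nondecreasing $I$ satisfying \eqref{eq:profile} has
$I(2^{-k})\le ck2^{-k}$ for $1\le k\le r$. Thus
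$\int_0^{1/3}da/I(a)\gg(\log r)/c$. The criterion detects a zero sum only when
$c\gg\log r$, although one exists as soon as $c\ge2$.
\end{remark}

\section{Average behavior}\label{sec:mean}

Each group of rank $r\ge3$ has a unique expression
\begin{equation}\label{eq:param}
 G\cong H\oplus C_{ab}\oplus C_{abt},\qquad a=\exp(H)>1,\quad b,t\ge1,
\end{equation}
where $H$ is determined up to isomorphism. Put $R(G)=\D(G)/\Ds(G)-1$. We bound
$R(G)$ in two ways, by Theorem~\ref{thm:weighted} and by the inductive method.

Let $\eta(L)$ be the smallest length that forces a sequence over a finite abelian
group $L$ to have a nonempty zero-sum subsequence of at most $\exp(L)$ terms.
Alon and Dubiner \cite{AD} proved that $\eta(C_n^k)\ll_kn$. For a subgroup $L'$
of $L$, repeated removal of short subsequences with sum in $L'$ gives the standard
inequalities
\begin{align}
 \D(L)&\le\exp(L/L')\,(\D(L')-1)+\eta(L/L'),\label{eq:ind-D}\\
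 \eta(L)&\le\exp(L/L')\,(\eta(L')-1)+\eta(L/L'),\label{eq:ind-eta}
\end{align}
the second provided that $\exp(L)=\exp(L')\exp(L/L')$; see
\cite[Section~5.7]{GHK}.

\begin{lemma}\label{lem:excess}
For $G$ as in \eqref{eq:param} and every $\varepsilon>0$,
\[
 \D(G)-\Ds(G)\ll_\varepsilon|H|\,|G|^\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $L=G/aG\cong H\oplus C_a^2$. The group $aG\cong C_b\oplus C_{bt}$ has
Davenport constant $b+bt-1$, so \eqref{eq:ind-D} gives
\[
 \D(G)\le ab+abt-2a+\eta(L)\le\Ds(G)+\eta(L).
\]
Fix an integer $k\ge3/\varepsilon$ and put $m=d_{k+1}(L)$. Then $m\mid a$ and
$m^3\le|G|^\varepsilon$. The group $mL$ has exponent $a/m$ and embeds in
$C_{a/m}^k$, so $\eta(mL)\ll_ka/m$. The group $L/mL$ has exponent $m$ and order
at most $|H|m^2$. Among any $|H|m^3$ of its elements, counted with repetition,
some $m$ are equal. Thus $\eta(L/mL)\le|H|m^3$. By \eqref{eq:ind-eta},
$\eta(L)\ll_ka+|H|m^3\le2|H|\,|G|^\varepsilon$.
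\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Groups of rank at most two have $R(G)=0$. Let $G$ be as in \eqref{eq:param}, with
$q=|H|$ and $|G|=qa^2b^2t\le X$. Fix $\varepsilon>0$, on which the implied
constants may depend.

In the notation of Theorem~\ref{thm:weighted}, $s/n_r\le r/t$. Using
\eqref{eq:dominant} when $t\ge r$ and Theorem~\ref{thm:main} when $t<r$, we get
$R(G)\ll t^{-1/2}r\log r$. Since $r\le\log_2X$ and $\Ds(G)\ge abt$, this estimate
and Lemma~\ref{lem:excess} give
\[
 R(G)\ll X^\varepsilon\min\Bigl\{\frac1{t^{1/2}},\frac q{abt}\Bigr\}
 \le X^\varepsilon\Bigl(\frac q{ab}\Bigr)^{1/3}t^{-2/3}.
\]
The sum of the last expression over $t\le X/(qa^2b^2)$ is
$O(X^{1/3+\varepsilon}/(ab))$. Summing over $b\le X$ and over $H$, we obtain
\[
 \sum_{\substack{[G]\\1<|G|\le X}}R(G)
 \ll X^{1/3+2\varepsilon}\log X\sum_{[H]}\frac1{|H|^\varepsilon\exp(H)}.
\]
The series, taken over all finite abelian groups, converges for every
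$\varepsilon>0$ by \cite[Lemma~4.2]{HZ}. Finally, $A(X)\ge\lfloor X\rfloor-1$, as
the cyclic groups show. Taking $\varepsilon=\delta/3$ completes the proof.
\end{proof}

\end{document}
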